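# MONOPOLES AND FLOW LINES ON SEIFERT FIBERED SPACES: A SHORT PROOF

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mrowka, Ozsváth and Yu identified the Seiberg-Witten monopoles on a Seifert fibered space with divisors on the base, and the flow lines between them with divisors on a ruled surface. We give a short proof of both identifications, including their topologies and deformation theories. The analysis on the cylinder rests on one explicit barrier and one coercive estimate. A dimension formula follows from the Riemann-Roch theorem on the base.

## 1. Introduction

Let $\Sigma$ be a closed, connected, oriented two-dimensional orbifold of genus $g$, with a constant curvature metric $g_\Sigma$. Let $N$ be a Hermitian orbifold line bundle of non-zero degree whose circle bundle $\pi\colon Y\to\Sigma$ is a smooth three-manifold, and let $i\eta$ be a connection form of constant curvature. As in [8], we form the Seiberg-Witten equations using the metric $\eta^2+\pi^*g_\Sigma$ and the connection ${}^\circ\nabla=d\oplus\pi^*\nabla_\Sigma$ on $TY$. The canonical spinor bundle is $W_c=\mathbb C\oplus\pi^*K_\Sigma^{-1}$.

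Orbifold line bundles $E$ are classified by their Seifert data $(b(E),\epsilon_1,\dots,\epsilon_n)$; see [3]. For any holomorphic structure, the invariant sections of $E$ form a line bundle of degree $b(E)$ over the underlying curve $|\Sigma|$. Write $\mathcal D(E)$ for the space of effective orbifold divisors of topological type $E$. Removing the forced zeros, of order $\epsilon_i$ at the marked points, identifies it with $\mathrm{Sym}^{b(E)}|\Sigma|$.

**Theorem 1** ([8]). *The Seiberg-Witten moduli space of $Y$ consists of the reducibles, which form a copy of the moduli space of flat $S^1$-connections, and of two components $\mathcal C^\pm(E)$ for each $E$ with*
$$b(E)\ge0,\qquad \deg E<\tfrac12\deg K_\Sigma=-\tfrac12\chi(\Sigma).$$
*Each $\mathcal C^\pm(E)$ is a non-degenerate critical manifold, naturally diffeomorphic to $\mathcal D(E)$. The component $\mathcal C^+(E)$ lies in the $\mathrm{Spin}_c$ structure $W_c\otimes\pi^*E$, and $\mathcal C^-(E)$ in the conjugate one.*

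**Remark 1.1.** The inequality is strict, as in the refined statement [8, Theorem 5.9.1].

The cylinder $X=\mathbb R\times Y$ is compactified by the orbifold ruled surface $R=\mathbb P(\mathbb C\oplus N)$, which adds sections $\Sigma_\pm$ at $t=\pm\infty$.

**Definition 1.2.** Let $\mathcal D(E_1,E_2)$ be the space of effective divisors on $R$ which contain neither $\Sigma_-$ nor $\Sigma_+$, and which restrict on these curves to elements of $\mathcal D(E_1)$ and $\mathcal D(E_2)$ respectively.

Write $\mathcal M(\mathcal C_1,\mathcal C_2)$ for the moduli space of parameterized flows from $\mathcal C_1$ to $\mathcal C_2$.

**Theorem 2** ([8]). *Let $E_1,E_2$ be as in Theorem 1.*

(a) *There are no flows between irreducible components of opposite sign.*

(b) *Taking the closure of the zero divisor of the spinor is a homeomorphism*
$$\mathcal M(\mathcal C^+(E_1),\mathcal C^+(E_2))\to\mathcal D(E_1,E_2).$$
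*The limits of the flow with divisor $D$ are the monopoles with divisors $D|_{\Sigma_\pm}$.*

(c) *The tangent and obstruction spaces of this flow are $H^0(D,\mathcal O_D(D))$ and $H^1(D,\mathcal O_D(D))$, which are those of the divisor.*

*By conjugation, (b) and (c) also describe the flows from $\mathcal C^-(E_1)$ to $\mathcal C^-(E_2)$.*

**Corollary 1.3.** *This space of flows is empty unless $E_2\cong E_1\otimes N^{-m}$ for some $m\geq 0$. Its expected dimension at any flow is*
$$2m(1-g)+2\sum_{k=0}^m b(E_1\otimes N^{-k}).\tag{1}$$

The only earlier proof of Theorem 2 known to us is the original one, which is reviewed in [5]. We replace its three longest steps.

* In [8, §7], the holomorphic bundle of a flow is extended over $R$ using the decay theory of [7], branched covers and a $\bar\partial$-problem. We extend only the zero set, by Riemann's removable singularity theorem. Exponential decay then comes out as a consequence.
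* In [8, §8], a Kazdan-Warner equation is solved by the continuity method, using the Fredholm theory of [6] and decaying barriers checked on four regions. We use the single bounded barrier $1/(1+e^{\epsilon t})$. The Lax-Milgram lemma gives decay and uniqueness.
* In [8, §9], the deformation theory goes through sheaves of weighted forms on $R$. We integrate an ordinary differential equation along the fibers. This also gives the dimension without resolving the singularities of $R$.

For Theorem 1, circle invariance comes from the fact that a translation-invariant complex curve in $X$ is a union of fibers. This replaces the Weitzenböck and holonomy arguments of [8, §5]; see also [10] for an approach through Dirac operators. The results of [8] on flows to the reducibles and on the resolution of $R$ are separate statements, which we neither use nor reprove.

Several ideas are borrowed. The reduction to a scalar equation follows [1] and [8]. The vanishing argument is Witten's [15], and Lemma 4.2 is due to Kazdan and Warner [4]. Proposition 6.1 is an elementary case of the extension argument of Remmert and Stein [12]. The use of a mapping cone follows [8, §9.2]; for closed Kähler surfaces see [2]. Polynomials with coefficients in sections over $\Sigma$ appear in Wang's classification of monopoles on $\mathbb C\times\Sigma$ [14]. Pushing forward from $R$ to $\Sigma$ is a standard device; compare the computations of flow spaces in [5]. Nicolaescu [11] computes the dimensions by eta invariants.

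Sections 2 and 3 set up the geometry and the equations, and Section 4 proves Theorem 1. Section 5 contains the analysis on the cylinder. Theorem 2 is proved in Sections 6 and 7, and Section 8 gives the dimension formula and two examples.

## 2. The Cylinder and the Ruled Surface

The map $(t,y)\mapsto e^ty$ identifies $X$ with the complement of the zero section in the holomorphic bundle $N$. Let $\partial_\varphi$ generate the circle action, and let $\mu$ be the area form of $\Sigma$. Then
$$J\partial_t=\partial_\varphi,\qquad d\eta=2\xi\mu,\qquad \xi=-\pi\deg N/\mathrm{Vol}(\Sigma)\neq0 .$$
The form $\theta=dt+i\eta$ has type $(1,0)$. The tautological section $z$ of $\pi^*N$ satisfies $\nabla z=\theta\otimes z$ and $|z|=e^t$.

Let $\Lambda$ be contraction with $dt\wedge\eta+\mu$, and let the subscript $h$ mark horizontal operators. Contracting the identity $2i\bar\partial\partial u=-d(u_t\eta-u_\varphi dt+*_hd_hu)$ gives
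$$P:=2i\Lambda\bar\partial\partial=-\partial_t^2-2\xi\partial_t+\Delta_Y,\tag{2}$$
where $\Delta_Y$ is the non-negative Laplacian.

Over a uniformizing disk $U$ of $\Sigma$, the surface $R$ is the quotient of $U\times\mathbb P^1$ by a finite group acting freely on $U\times\mathbb C^*$. Divisors and bundles on $R$ are understood equivariantly in these charts.

**Lemma 2.1.** *The effective divisors $D$ on $R$ containing neither of $\Sigma_\pm$ are exactly the zero divisors of the polynomials*
$$s=\sum_{k=0}^m s_kz^k,\qquad s_k\in H^0(\Sigma,L\otimes N^{-k}),\qquad s_0\not\equiv0,\quad s_m\not\equiv0,\tag{3}$$
*where $L$ is a holomorphic orbifold line bundle. The pair $(L,s)$ is unique up to isomorphism, and $s_0$, $s_m$ cut out $D|_{\Sigma_-}$, $D|_{\Sigma_+}$. If $s$ is viewed as a section of $V=\bigoplus_{k=0}^mL\otimes N^{-k}$, then*
$$H^q(D,\mathcal O_D(D))\cong H^q(\Sigma,V/s\mathcal O).$$

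**Proof.** Let $m$ be the degree of $D$ on a generic fiber. Then $\mathcal O(D-m\Sigma_+)$ is trivial on each chart $U\times\mathbb P^1$, so it is the pull-back of its direct image, an orbifold line bundle $L$. The sections of $\pi^*L\otimes\mathcal O(m\Sigma_+)$ over a chart are the polynomials in $z$ of degree at most $m$. This proves the first assertions, and shows that $\pi_*\mathcal O(D)=V$.

The higher direct images of $\mathcal O$ and $\mathcal O(D)$ vanish, since $H^1(\mathbb P^1,\mathcal O(j))=0$ for $j\ge0$. The last assertion follows by pushing forward $0\to\mathcal O\to\mathcal O(D)\to\mathcal O_D(D)\to0$. □

For $D\in\mathcal D(E_1,E_2)$ we have $L\cong E_1$ and $E_2\cong E_1\otimes N^{-m}$ topologically. Since $\deg N\ne0$, this determines $m$. We topologize $\mathcal D(E_1,E_2)$ by $C^\infty$ convergence of the pairs $(\bar\partial_L,s)$, modulo isomorphism.

## 3. The Seiberg-Witten Equations

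The Dirac operator of ${}^\circ\nabla$ on $W_c\otimes\mathcal E$, for a Hermitian line bundle $\mathcal E$ over $Y$, is
$$\begin{pmatrix}i\nabla_\varphi&\sqrt2\,\bar\partial_h^*\\ \sqrt2\,\bar\partial_h&-i\nabla_\varphi\end{pmatrix}.$$
Identify the second summand with $\Lambda^{0,2}X\otimes\mathcal E$ by wedging with $-\bar\theta/\sqrt2$. Since $\bar\partial\bar\theta=0$, adding $\nabla_t$ to this operator gives $\sqrt2(\bar\partial+\bar\partial^*)$.

With the normalization of [8], the equations on $X$ for a unitary connection $A$ on $\mathcal E$ and a spinor $(\alpha,\beta)\in\Omega^{0,0}(\mathcal E)\oplus\Omega^{0,2}(\mathcal E)$ therefore read
$$2i\Lambda F_A=\tau-|\alpha|^2+|\beta|^2,\qquad 2F_A^{0,2}=\bar\alpha\beta,\qquad \bar\partial_A\alpha+\bar\partial_A^*\beta=0.\tag{4}$$
Here $\tau=2\pi\deg K_\Sigma/\mathrm{Vol}(\Sigma)$. Conjugation replaces $\mathcal E$ by $\pi^*K_\Sigma\otimes\mathcal E^{-1}$ and $(\alpha,\beta)$ by $(\bar\beta,-\bar\alpha)$, and it preserves the equations.

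A *monopole* is a solution pulled back from $Y$. A *flow* is a solution whose translates converge to monopoles at both ends, in $C^\infty_{loc}$ and modulo gauge. In particular, a flow has bounded spinor and curvature. Moduli spaces of flows carry the $C^\infty_{loc}$ topology.

**3.1. Vanishing of one component.**

**Lemma 3.1.** *If a solution of (4) has $\beta$ bounded and $\alpha\not\equiv0$, then $\beta=0$.*

**Proof.** Applying $\bar\partial_A$ to the third equation and using the second gives $Q\beta=0$, where
$$Q=\bar\partial_A\bar\partial_A^*+\tfrac12|\alpha|^2 .$$
Let $\rho=\rho_0(t/T)$, with $\rho_0$ compactly supported and equal to $1$ near $0$. Pairing $Q\beta$ with $\rho^2\beta$ gives
$$\|\bar\partial_A^*(\rho\beta)\|^2+\tfrac12\|\rho\,\bar\alpha\beta\|^2=\|[\bar\partial_A^*,\rho]\beta\|^2\le C/T .$$
Letting $T\to\infty$, we find $\bar\partial_A^*\beta=0$ and $\bar\alpha\beta=0$. Hence $\bar\partial_A$ is integrable and $\alpha$ is holomorphic. So $\alpha$ is non-zero on a dense set, and $\beta=0$. □

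Call a solution with $\beta=0$ and $\alpha\not\equiv0$ a *vortex*. A holomorphic line bundle with a non-zero section $s$ is determined, up to unique isomorphism, by the divisor of $s$. Fix a Hermitian metric $H$ on this bundle. The Chern connection of $He^u$ has curvature $F_H+\bar\partial\partial u$. Thus gauge classes of vortices with this divisor correspond bijectively to the real solutions of
$$Pu+|s|_H^2\,e^u=\tau-2i\Lambda F_H .\tag{5}$$

**3.2. The linearization.** For a holomorphic section $s$ of a holomorphic vector bundle $V$, let $C(s)$ be the complex
$$C^q=\Omega^{0,q+1}\oplus\Omega^{0,q}(V),\qquad \mathsf D(a,\phi)=(-\bar\partial a,\ \bar\partial\phi+as).$$
It is the mapping cone of $s$ acting on Dolbeault resolutions. So for $s\not\equiv 0$ over $\Sigma$,
$$H^q(C(s))\cong H^q(\Sigma,V/s\mathcal O).\tag{6}$$

Now let $(A,\alpha)$ be a vortex, and use the complex $C(\alpha)$ over $X$. An element $x=(a,\phi)\in C^0$ represents the variation $(a-\bar a,\phi)$ of $(A,\alpha)$, and $\psi\in C^2$ represents a variation of $\beta$. The infinitesimal gauge action is $f\mapsto(\mathsf Df,0)$, for imaginary $f\in C^{-1}$. The linearization of (4) is
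$$(x,\psi)\mapsto(\ell x,\ \mathsf Dx+\mathsf T\psi),\tag{7}$$
where
$$\ell x=2i\Lambda d(a-\bar a)+2\,\mathrm{Re}\langle\alpha,\phi\rangle,\qquad \mathsf T\psi=(\tfrac12\bar\alpha\psi,\ \bar\partial_A^*\psi).$$
Substitution gives, for complex functions $f$,
$$\ell\,\mathsf Df=2(P+|\alpha|^2)\,\mathrm{Re}f,\qquad \mathsf D\mathsf T=Q.\tag{8}$$

## 4. The Critical Manifolds

This section proves Theorem 1. Here and in Section 5 we use the classical method of upper and lower solutions ([13], [4, §9]).

**Theorem 4.1.** *Let $M$ be a compact manifold, possibly with boundary. Let $\mathcal N(u)=\Delta u+v(u)+F(\cdot,u)$, where the vector field $v$ and the function $F$ are smooth. Suppose that smooth functions $u_-\le u_+$ satisfy $\mathcal N(u_-)\le0\le\mathcal N(u_+)$, and that $u_-\le0\le u_+$ on $\partial M$. Then $\mathcal N(u)=0$ has a smooth solution with $u_-\le u\le u_+$ and $u|_{\partial M}=0$.*

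**Lemma 4.2.** *Let $h\ge0$ be smooth on $Y$ and not identically zero, and let $c$ be a constant. The equation $\Delta_Yu+he^u=c$ has a solution if and only if $c>0$, and the solution is unique.*

**Proof.** Integration shows that $c>0$ is necessary. Given $c>0$, let $\bar h$ be the mean of $h$, and solve $\Delta_Yf=\bar h-h$. For large $C$, Theorem 4.1 applies with $u_-=-C$ and $u_+=cf/\bar h+C$. Two solutions satisfy
$$\int_Y|d(u-u')|^2+h(e^u-e^{u'})(u-u')=0,$$
so they agree. □

**4.1. Circle invariance.** Consider an irreducible monopole. By Lemma 3.1, either it or its conjugate is a vortex, and we assume the former. Its zero divisor in $X$ is invariant under translation. A complex curve tangent to $\partial_t$ is also tangent to $J\partial_t=\partial_\varphi$. The divisor is therefore pulled back from an effective orbifold divisor on $\Sigma$, say that of $s_0\in H^0(L)$.

Conversely, start with any such divisor, and give $L$ a metric $H$ of constant curvature. For $u$ independent of $t$, Equation 5 becomes
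$$\Delta_Yu+|s_0|_H^2\,e^u=\frac{2\pi}{\mathrm{Vol}(\Sigma)}(\deg K_\Sigma-2\deg L).$$
By Lemma 4.2, a solution exists exactly when $\deg L<\frac12\deg K_\Sigma$. It is unique, hence circle-invariant. So each such divisor carries exactly one monopole with $\beta=0$, and this monopole is pulled back from $\Sigma$.

This defines $\mathcal C^+(E)$ together with a bijection $\mathcal D(E)\to\mathcal C^+(E)$. We let $\mathcal C^-(E)$ be its conjugate. The operator $\Delta_Y+|s_0|_H^2e^u$ is invertible, so by the implicit function theorem the metric $He^u$ depends smoothly on $(\bar\partial_L,s_0)$.

For a reducible monopole, $F_A$ has type $(1,1)$ and is annihilated by $\partial_t$, hence also by $\partial_\varphi$. The equations then say that $F_A=-i\tau\mu/2$. Equivalently, $A+i\tau\eta/4\xi$ is flat, which identifies the reducibles with the flat connections.

**4.2. Non-degeneracy.** Fix a point of $\mathcal C^+(E)$, with $\alpha=\pi^*s_0$. The kernel of the Hessian consists of the variations $(\dot A,\phi,\psi)$ over $Y$ annihilated by (7), modulo infinitesimal gauge transformations. We identify it with $H^0(C(s_0))$.

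By (8), such a variation has $Q\psi=0$, so $\psi=0$ as in Lemma 3.1. The vertical part of $\bar\partial_A\phi+\dot A^{0,1}\alpha=0$ is
$$\nabla_\varphi\phi+\dot A(\partial_\varphi)\,\alpha=0 .$$
Thus $\dot A(\partial_\varphi)$ has mean zero on each fiber where $\alpha\ne0$, and so on every fiber. An infinitesimal gauge transformation therefore removes it. Then $\phi$ is pulled back from $\Sigma$, and so is $\dot A^{0,1}$, which equals $-\bar\partial_A\phi/\alpha$ on a dense set.

The kernel is therefore the space of $x\in C^0(s_0)$ with $\mathsf Dx=0$ and $\ell x=0$, modulo $\mathsf Df$ for imaginary functions $f$ on $\Sigma$. The operator $\Delta_\Sigma+|\alpha|^2$ is invertible. So by (8), each cocycle is moved into $\ker\ell$ by $\mathsf Df$ for exactly one real $f$. Hence the kernel is
$$H^0(C(s_0))=H^0(\Sigma,L/s_0\mathcal O).$$

It remains to compare this with the tangent space of $\mathcal D(E)=\mathrm{Sym}^{b(E)}|\Sigma|$. Near a point of multiplicity $n$, take a coordinate $v$ on $|\Sigma|$ and a cut-off function $\rho$ equal to $1$ near $v=0$. Nearby divisors are given by monic polynomials $p$ close to $v^n$, one for each such point. They are represented by the pairs
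$$(\bar\partial_L-\gamma^{-1}\bar\partial\gamma,\ \gamma s_0),\qquad \gamma=1+\rho\,(p/v^n-1).$$
These pairs extend smoothly over $v=0$ and depend smoothly on $p$, so the corresponding monopoles vary smoothly too.

Changing the metric alters the derivative of this family only by a coboundary. The derivative therefore sends $\dot p$ to the class of $\dot p\,s_0/v^n$, and this is an isomorphism onto $H^0(L/s_0\mathcal O)$. So the compact manifold $\mathcal D(E)$ embeds in the configuration space, with tangent spaces equal to the kernels of the Hessian. Theorem 1 follows. □

## 5. The Kazdan-Warner Equation on the Cylinder

Put $L^2_{j,\delta}=(\cosh t)^{-\delta}L^2_j$ and $\mathcal S_\delta=\bigcap_jL^2_{j,\delta}$. Call a function or form *tame* if it and all its derivatives are bounded. Tame functions lie in $\mathcal S_{-\delta}$ for every $\delta>0$.

**Definition 5.1.** A tame function $h\ge0$ on $X$ is *admissible* if it converges uniformly to functions $h_\pm$ on $Y$ as $t\to\pm\infty$, and each of $h,h_-,h_+$ is positive almost everywhere.

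**Lemma 5.2.** *Let $h$ be admissible, and let $W$ be a tame function with $W\ge ch$ for some $c>0$. Let $\mathcal L$ be either $P+W$ acting on functions, or $\bar\partial_A\bar\partial_A^*+W$ acting on $\Omega^{0,2}(\mathcal E)$ with $F_A$ tame. If $|\delta|$ is sufficiently small, then $\mathcal L\colon L^2_{j+2,\delta}\to L^2_{j,\delta}$ is an isomorphism for every $j\ge0$.*

**Proof.** Let $G$ be $d$ or $\bar\partial_A^*$ respectively. The term $2\xi\partial_t$ in (2) is skew-adjoint, so
$$\mathrm{Re}\langle\mathcal Lf,f\rangle=\|Gf\|^2+\int W|f|^2 .$$
Since the geometry is bounded, Gårding's inequality gives
$$\|f\|_{L^2_1}^2\le C(\|Gf\|^2+\|f\|^2).$$

Given $\nu>0$, there is an $\epsilon>0$ such that $\{h<\epsilon\}$ meets every block $[n,n+1]\times Y$ in volume at most $\nu$. Indeed, comparison with $h_\pm$ arranges this for all large $|n|$, and decreasing $\epsilon$ handles the finitely many other blocks. On each block, apply Hölder's inequality to this small set, followed by the embedding $L^2_1\subset L^4$. Summing over the blocks gives
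$$\|f\|^2\le\epsilon^{-1}\int h|f|^2+C'\nu^{1/2}\|f\|_{L^2_1}^2,$$
with $C'$ independent of $\nu$.

For small $\nu$, the three displays give $\mathrm{Re}\langle\mathcal Lf,f\rangle\ge c'\|f\|^2_{L^2_1}$ with $c'>0$. Conjugating $\mathcal L$ by $(\cosh t)^\delta$ adds a first-order operator with coefficients of size $O(\delta)$, so this inequality persists for small $|\delta|$. By the Lax-Milgram lemma, the conjugated operator is an isomorphism $L^2_1\to L^2_{-1}$. Interior elliptic estimates, summed over the blocks, give the statement for each $j$. □

**Proposition 5.3.** *Let $h$ be admissible, and let $\kappa$ be a real function which is $O(e^{-|t|})$ together with each of its derivatives. Then*
$$Pu+h(e^u-1)=\kappa\tag{9}$$
*has exactly one bounded solution, and it lies in $\mathcal S_\delta$ for small $\delta>0$.*

*Suppose that $(h_n,\kappa_n)$ are further such data, with $h_n\to h$ uniformly with all derivatives and $\kappa_n\to\kappa$ in $\mathcal S_\delta$. Then the solutions converge in every $L^2_{j,\delta}$.*

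**Proof.** Let $\epsilon$ have the sign of $\xi$, with $|\epsilon|=\min(1,|\xi|)$, and put
$$\sigma(t)=\frac1{1+e^{\epsilon t}} .$$
From $\sigma'=-\epsilon\sigma(1-\sigma)$ we obtain
$$P\sigma=\sigma(1-\sigma)\big(2\xi\epsilon-\epsilon^2(1-2\sigma)\big)\ge\tfrac14\epsilon^2e^{-|t|}.$$
The term $h(e^u-1)$ has the sign of $u$. So for large $C$, the functions $C\sigma$ and $-C\sigma$ are upper and lower solutions of (9). Theorem 4.1 gives a solution between them on each $[-n,n]\times Y$. By interior estimates, a subsequence converges to a bounded solution on $X$. The same estimates show that every bounded solution is tame.

For tame $u,u'$ we can write
$$h(e^u-e^{u'})=W(u-u'),\qquad W=h\int_0^1e^{u'+r(u-u')}\,dr,$$
and Lemma 5.2 applies to $W$. If $u$ and $u'$ are bounded solutions, then $u-u'$ lies in the kernel of $P+W$ on $\mathcal S_{-\delta}$, so $u=u'$.

Taking $u'=0$ instead turns (9) into $(P+W)u=\kappa$. This linear equation has a solution in $\mathcal S_\delta$ and only one in $\mathcal S_{-\delta}$. Hence $u\in\mathcal S_\delta$.

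Finally, $L^2_{j,\delta}$ is an algebra of bounded functions for $j\ge3$, and the linearization $P+he^u$ of (9) is invertible by Lemma 5.2. For large $n$, the implicit function theorem gives solutions for $(h_n,\kappa_n)$ converging to $u$. By uniqueness, these are the bounded solutions. □

## 6. Flow Lines and Divisors

A flow between components of opposite sign would have both $\alpha\not\equiv0$ and $\beta\not\equiv0$, which Lemma 3.1 forbids. This proves Theorem 2(a). By the same lemma, each flow from $\mathcal C^+(E_1)$ to $\mathcal C^+(E_2)$ is a vortex $(A,\alpha)$. We write $\alpha_\pm$ for the sections over $\Sigma$ underlying its limits.

**Proposition 6.1.** *The zero divisor of $\alpha$ closes up to a divisor $D\in\mathcal D(E_1,E_2)$, and $D|_{\Sigma_\pm}$ is the divisor of $\alpha_\pm$.*

**Proof.** The two ends are alike, so consider a point of $\Sigma_+$. Take a closed uniformizing disk $U=\{|w|\le r\}$ centered there, on which $\alpha_+$ vanishes to order $n\ge0$ at $w=0$ and nowhere else. Let $\zeta$ be a linear fiber coordinate on $N^{-1}$, so that $\Sigma_+=\{\zeta=0\}$. Put $U_\zeta=U\times\{\zeta\}$.

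Translation in $t$ rescales $\zeta$. Hence, up to gauge, $\alpha|_{U_\zeta}$ converges uniformly to $\alpha_+|_U$ as $\zeta\to0$. Comparing winding numbers on $\partial U$, we see that for small $\zeta\neq0$ the holomorphic section $\alpha|_{U_\zeta}$ has exactly $n$ zeros, counted with multiplicity. These zeros tend to $w=0$. Let
$$p(w,\zeta)=w^n+c_1(\zeta)w^{n-1}+\dots+c_n(\zeta)$$
be the monic polynomial with these roots.

By the Weierstrass preparation theorem, the $c_i$ are holomorphic for small $\zeta\ne0$. They tend to zero with $\zeta$, so they extend holomorphically, with $p(w,0)=w^n$. Thus $p$ cuts out the closure of the divisor in this chart. Being closures, these local extensions are equivariant and agree on overlaps. □

**Proposition 6.2.** *Each $D\in\mathcal D(E_1,E_2)$ comes from exactly one flow, up to gauge. This flow converges exponentially to its limits and depends continuously on $D$.*

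**Proof.** Represent $D$ by $(L,s)$ as in (3). Section 4.1 gives metrics $H_-$ on $L$ and $H_+$ on $L\otimes N^{-m}$ for which $s_0$ and $s_m$ define monopoles. Over $X$, multiplication by $z^m$ identifies $\pi^*(L\otimes N^{-m})$ with $\pi^*L$, so both are metrics on $\pi^*L$.

Choose a partition of unity $\lambda_-(t)+\lambda_+(t)=1$ with $\lambda_\pm=1$ for $\pm t\ge1$, and put
$$H=H_-^{\lambda_-}H_+^{\lambda_+},\qquad h=|s|_H^2,\qquad \kappa=\tau-2i\Lambda F_H-h .$$
We have $s=s_0+O(e^t)$ at the negative end and $z^{-m}s=s_m+O(e^{-t})$ at the positive end, with all derivatives. So $h$ and $\kappa$ satisfy the hypotheses of Proposition 5.3, and (5) is Equation 9. Its solution $u\in\mathcal S_\delta$ gives an exponentially convergent flow with divisor $D$. The metrics $H_\pm$ depend continuously on $(\bar\partial_L,s)$, so the last part of Proposition 5.3 gives continuity in $D$.

Any other flow $(A',\alpha')$ with divisor $D$ corresponds to a smooth solution $u'$ of (9), with $e^{u'}=|\alpha'|^2/h$. It suffices to show that $u'$ is bounded. By Proposition 6.1, $|\alpha'|^2$ and $h$ have limits with the same zeros. So in the charts of that proof, $u'$ is uniformly bounded on $\partial U_\zeta$ for small $\zeta$.

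The form $\bar\partial\partial u'=F_{A'}-F_H$ is bounded, and the disks $U_\zeta$ are carried to one another by isometries of $X$. Hence the Laplacian of $u'|_{U_\zeta}$ is uniformly bounded, and the maximum principle bounds $u'$ on $U_\zeta$. Finitely many such charts cover $\Sigma_\pm$, so $u'$ is bounded and $u'=u$. □

The next lemma gives continuity in the other direction, and so completes the proof of Theorem 2(b).

**Lemma 6.3.** *Let $D_n,D\in\mathcal D(E_1,E_2)$. Suppose that their restrictions to $X$ are cut out by holomorphic pairs $(\bar\partial_n,\alpha_n)$ and $(\bar\partial,\alpha)$ on one line bundle, with $\alpha_n\to\alpha$ locally uniformly. Then $D_n\to D$.*

**Proof.** Represent the $D_n$ by polynomials (3), normalized to have unit $L^2$ norm over $\Sigma$ after the holomorphic structures have been placed in a compact family representing the Jacobian. By elliptic estimates, every subsequence has a further subsequence converging to some $(L',s')$ with $s'\not\equiv0$.

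Take any holomorphic disk in $X$ whose boundary avoids the zeros of $\alpha$ and $s'$. By winding numbers, each of these sections has as many zeros in the disk as $D_n$ has, for large $n$ in the subsequence. Hence $s'$ cuts out $D\cap X$. In particular $s'$ has $m$ non-zero roots on a generic fiber, so neither $s_0'$ nor $s_m'$ vanishes identically. Thus $(L',s')$ represents $D$. □

**Remark 6.4.** In [8], divisors are topologized by convergence of holomorphic pairs over $R$. That convergence follows from ours and implies the hypothesis of Lemma 6.3, so the two topologies agree.

## 7. Deformation Theory

Fix a flow $(A,\alpha)$, presented by $(L,s)$ as in Proposition 6.2, and fix a sufficiently small $\delta\in(0,1)$. Put $C_-=C(s_0)$ and $C_+=C(s_m)$. By Section 4.2, the tangent spaces of the two critical manifolds are represented by subspaces $T_\pm\subset C^0_\pm$. These are annihilated by $\mathsf D$ and $\ell$, and map isomorphically to $H^0(C_\pm)$. We pull elements of $C_\pm$ back to $X$, using $z^m$ to identify the bundles at the positive end.

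From now on, $C^q$ denotes the $\mathcal S_\delta$ cochains of $C(\alpha)$, with $C^0$ enlarged by $\lambda_-T_-\oplus\lambda_+T_+$. The deformation complex of the flow is
$$\mathcal S_\delta(i\mathbb R)\longrightarrow C^0\oplus C^2\longrightarrow\mathcal S_\delta(\mathbb R)\oplus C^1,\tag{10}$$
with the maps of Section 3.2. This is the complex of [8, §9.2] with all Sobolev orders imposed at once, which by elliptic regularity does not change its cohomology. Its middle and last cohomology groups are the *tangent* and *obstruction* spaces, that is, the source and target of the Kuranishi map.

**Lemma 7.1.** *The tangent and obstruction spaces are $H^0(C)$ and $H^1(C)$.*

**Proof.** By Lemma 5.2, the operators $P+|\alpha|^2$ and $Q$ are invertible on $\mathcal S_\delta$. So (8) gives splittings
$$C^0=\ker\ell\oplus\mathsf D\mathcal S_\delta(\mathbb R),\qquad C^1=\ker\mathsf D\oplus\mathsf TC^2 .$$
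It also shows that $\mathsf T$ is injective and that $\ell$ maps $\mathsf D\mathcal S_\delta(\mathbb R)$ onto $\mathcal S_\delta(\mathbb R)$.

The kernel of (7) is therefore $\ker\ell\cap\ker\mathsf D\subset C^0$, and its quotient by $\mathsf D\mathcal S_\delta(i\mathbb R)$ is $H^0(C)$. The image of (7) is $\mathcal S_\delta(\mathbb R)\oplus\mathsf DC^0\oplus\mathsf TC^2$, so the cokernel is $H^1(C)$. □

To compute $H^*(C)$, we solve the Cauchy-Riemann equation along the fibers. Let $Z=\nabla_t+i\nabla_\varphi$, formed with a pulled-back connection.

**Lemma 7.2.** *Let $F$ be a Hermitian orbifold line bundle over $\Sigma$, and let $m\ge0$. Put*
$$\mathcal A=(1+e^{mt})\,\mathcal S_\delta(\pi^*F),\qquad \widetilde{\mathcal A}=\mathcal A+\lambda_-\Gamma(F)+\lambda_+z^m\,\Gamma(F\otimes N^{-m}),$$
*where $\Gamma$ denotes smooth sections over $\Sigma$. Then $Z\colon\widetilde{\mathcal A}\to\mathcal A$ is onto, with kernel $\bigoplus_{k=0}^mz^k\,\Gamma(F\otimes N^{-k})$.*

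**Proof.** Expand in Fourier modes for the circle action. On the $k$th mode, $Z=\partial_t-k$, and its solutions are the elements of $z^k\Gamma(F\otimes N^{-k})$. The weight $\rho=(1+e^{mt})(\cosh t)^{-\delta}$ defining $\mathcal A$ is comparable to $e^{\delta t}$ for $t\le0$, and to $e^{(m-\delta)t}$ for $t\ge0$. So a non-zero solution lies in $\widetilde{\mathcal A}$ exactly when $0\le k\le m$.

Given $y=\sum y_k\in\mathcal A$, set
$$x_k(t)=\int_{t_k}^te^{k(t-r)}y_k(r)\,dr,\qquad t_k=\begin{cases}-\infty&k<0,\\ 0&0\le k\le m,\\ +\infty&k>m.\end{cases}$$
On the range of integration, the weighted kernel $e^{k(t-r)}\rho(r)/\rho(t)$ is at most $Ce^{-(1-\delta)|t-r|}$, uniformly in $k$. There are two exceptions: $k=0$ with $t<0$, and $k=m$ with $t>0$.

In these two cases, move the base point to $-\infty$ and $+\infty$ respectively. The weighted kernel is then at most $Ce^{-\delta|t-r|}$. On the half-line in question, this changes $x_k$ by an element of $\Gamma(F)$ or of $z^m\Gamma(F\otimes N^{-m})$.

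Now apply Young's inequality in $t$, and Parseval's identity in the circle-invariant Sobolev norms of $Y$. Apart from the two end terms, $x=\sum x_k$ and all its derivatives along $Y$ lie in $\rho L^2$. The equation $Zx=y$ then controls the derivatives in $t$, so $x\in\widetilde{\mathcal A}$. □

**Proof of Theorem 2(c).** Enlarge $C$ to the complex $\widetilde C=C+\lambda_-C_-+\lambda_+C_+$. Then
$$\widetilde C/C=(C_-/T_-)\oplus(C_+/T_+).$$
By (6), $C_\pm$ computes the cohomology of a sheaf with finite support. Its cohomology is thus concentrated in degree zero, where it is represented by $T_\pm$. So the quotient is acyclic, and $H^*(C)=H^*(\widetilde C)$.

View $s$ as a section of $V$ over $\Sigma$. The complex $C(s)$ embeds in $\widetilde C$ by
$$(a,(\phi_k))\mapsto\Big(\pi^*a,\ \sum_k\phi_kz^k\Big).$$
Each element of $\widetilde C$ is uniquely $x+\bar\theta\wedge y$ with $x$ and $y$ horizontal. The norm $He^u$ of the flow is a tame positive multiple of $(1+e^{mt})^{-2}H_-$, with tame inverse. Hence the components of $x$ and $y$ range over the spaces $\widetilde{\mathcal A}$ and $\mathcal A$ of Lemma 7.2, for the data $(\Lambda^{0,q}\Sigma,\,0)$ and $(\Lambda^{0,q}\Sigma\otimes L,\,m)$.

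For horizontal $x=(a,\phi)$, the non-horizontal part of $\mathsf Dx$ is $\frac12\bar\theta\wedge(-Za,Z\phi)$. Lemma 7.2 therefore says two things:

1. Every cochain becomes horizontal after subtracting a coboundary.
2. A horizontal cochain has horizontal coboundary exactly when it lies in $C(s)$.

It follows that every cocycle is cohomologous to one in $C(s)$. Likewise, if an element of $C(s)$ has a primitive in $\widetilde C$, then it has a horizontal primitive, and this lies in $C(s)$. So $H^*(\widetilde C)=H^*(C(s))$. By (6) and Lemma 2.1,
$$H^q(C)\cong H^q(\Sigma,V/s\mathcal O)\cong H^q(D,\mathcal O_D(D)).$$
Lemma 7.1 now gives the result. □

## 8. The Dimension Formula and Examples

**Proof of Corollary 1.3.** The condition on $E_2$ was noted after Lemma 2.1. By Theorem 2(c), the expected dimension is $2\chi(V)-2\chi(\mathcal O)$. The Riemann-Roch theorem on $|\Sigma|$ gives $\chi(E)=b(E)+1-g$ for each summand $E$ of $V$, and (1) follows. □

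**Example 8.1.** Suppose that $\Sigma$ has no marked points. Put $n=\deg N$ and $e_i=\deg E_i$. Then $m=(e_1-e_2)/n$, and (1) sums to
$$\frac{e_1-e_2}{n}\big(e_1+e_2-(2g-2)\big)+e_1+e_2 ,$$
in agreement with [8, Corollary 1.0.5].

**Example 8.2.** For the Brieskorn sphere $\Sigma(2,5,11)$, with $\deg N=-1/110$, we have
$$b(N^{-k})=-2k+\lfloor k/2\rfloor+\lfloor 3k/5\rfloor+\lfloor 10k/11\rfloor .$$
The bundles allowed by Theorem 1 are the trivial one and $N^{-10}$. For $0\le k\le10$, the number $1+b(N^{-k})$ equals $1$ at $k=0,10$, equals $-1$ at $k=1,3$, and vanishes otherwise. These numbers are the increments of Némethi's function $\tau$ in [9].

The flows from the first monopole to the second are given by the polynomials $s_0+s_{10}z^{10}$ up to scale, so they form a copy of $\mathbb C^*$. The obstruction space is $\mathbb C^2$, and the expected dimension is $-2$. This matches the grading difference tabulated in [8, §13].
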